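\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oU}{\overline{U}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Frobenius eigenvalues by interpolation]{The Frobenius eigenvalues of van der Geer--van der Vlugt curves in characteristic $2$ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito, Takeuchi and Tsushima expressed the Frobenius eigenvalues of the curves $y^p+y=xR(x)$ in characteristic $2$ by means of Witt vectors of length $2$. We give a short proof of their theorem. Lagrange interpolation on a maximal abelian subgroup of the Heisenberg group yields, in closed form, an equivariant map from the curve to $W_2$, and the eigenvalues are read off from this map. Neither a tower of quotient curves nor a factorization of additive polynomials is needed.
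\end{abstract}

\maketitle

\section{Introduction}

Fix a power $p$ of $2$ and a power $q$ of $p$. We consider the affine curve
\[
C_R\colon\ y^p+y=xR(x),\qquad R(x)=\sum_{i=0}^e a_ix^{p^i}\in\F_q[x]\quad(e\ge1,\ a_e\ne0),
\]
named after van der Geer and van der Vlugt \cite{GV}. Over an algebraic closure $\F$ of $\F_q$, a finite Heisenberg group $H_R\subset\F^2$ with center $\{0\}\times\F_p$ acts freely on $C_R$. Let $A\subset H_R$ be a maximal abelian subgroup. Our standing hypothesis is that $A\subset\F_q^2$.

The quotient $C_R/A$ is an affine line over $\F_q$, and each character $\xi$ of $A$ defines an $\ell$-adic sheaf $\mathcal{Q}_\xi$ of rank one on it. Suppose that the character $\psi(b)\coloneqq\xi(0,b)$ of $\F_p$ is nontrivial. Takeuchi and Tsushima \cite[Theorem~1.1 and Lemma~3.4]{TT} showed that $H^i_{\rm c}(\A^1_\F,\mathcal{Q}_\xi)$ is zero for $i\ne1$ and is a line for $i=1$, and that the smooth compactification of $C_R$ has $L$-polynomial $\prod_\xi(1-\tau_{R,\xi,q}T)$. Here $\xi$ runs over all such characters, and $\tau_{R,\xi,q}$ is the scalar by which the geometric Frobenius $\mathrm{Fr}_q$ acts on that line.

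These scalars were determined by Ito, Takeuchi and Tsushima \cite{ITT0}. Choose a faithful character $\xi_2$ of the group of Witt vectors $W_2(\F_2)\simeq\Z/4\Z$. Write $\sqrt{-1}\coloneqq\xi_2(1,0)$, and let $\xi_{2^n}$ be the character $\xi_2\circ\Tr_{2^n/2}$ of $W_2(\F_{2^n})$. The purpose of this paper is to give a short proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{ITT0}}]\label{main}
Let $\xi$ be a character of $A$ that is nontrivial on the center of $H_R$. The data {\rm (a)--(d)} below exist, and for every choice of them,
\[
\tau_{R,\xi,q}=\xi_q(c_{R,\xi},0)^{-1}\cdot(-1-\sqrt{-1})^{[\F_q:\F_2]},
\]
where $c_{R,\xi}\coloneqq(\alpha+b_{W_2}/a_{W_2}^2)^{1/2}+a_{W_2}\beta_\xi\in\F_q$.
\end{theorem}

To describe the data, let $\pi(a,b)\coloneqq a$, and put $\oA\coloneqq\pi(A)$ and $\oU\coloneqq\pi(A[2])$, where $A[2]$ is the $2$-torsion subgroup.
\begin{itemize}
\item[(a)] An \emph{admissible triple} $(f,D,\alpha)$. By this we mean a separable $\F_p$-linearized polynomial $f\in\F_q[x]$, a polynomial $D\in x\F_q[x]$ and an element $\alpha\in\F_q$ such that, with $F\coloneqq f^p+f$, we have $\Ker f=\oU$, $\Ker F=\oA$ and
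\begin{equation}\label{key}
xR+D^p+D+fF=\alpha F^2.
\end{equation}
\item[(b)] An $\F_p$-linear retraction $r\colon\oA\to\oU$. It gives an isomorphism
\[
\varphi\colon A\xrightarrow{\sim}W_2(\F_p)\times\oU,\qquad(a,b)\mapsto\bigl((f(a),\,b+D(a)),\ r(a)\bigr),
\]
through which we write $\xi=\xi_{W_2}\boxtimes\xi_{\oU}$.
\item[(c)] The unique $(a_{W_2},b_{W_2})\in W_2(\F_p)$ such that $\xi_{W_2}(z)=\xi_p((a_{W_2},b_{W_2})\cdot z)$ for all $z\in W_2(\F_p)$. It satisfies $a_{W_2}\ne0$.
\item[(d)] The unique $\beta_\xi\in\F_q$ such that $\xi_{\oU}(r(\theta(s)))=\psi(\Tr_{q/p}(\beta_\xi s))$ for all $s\in\F_q$. Here $\theta\colon\F_q\to\oA$ sends $s$ to $x^q+x$, where $x\in\F$ is any solution of $F(x)=s$.
\end{itemize}

\begin{remark}
In \cite{ITT0}, the datum (a) is recorded as $(f_{\oU},\Delta,s_0,\alpha)$, subject to
\[
\Delta^p+\Delta=xR+f_{\oU}^{p+1}+s_0f_{\oU}^2,\qquad\alpha^{1/p}+\alpha=s_0+1.
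\]
On putting $f=f_{\oU}$ and $D=\Delta+\alpha^{1/p}f^2$ and eliminating $s_0$, these equations become \eqref{key}, and the isomorphism used there becomes $\varphi$. The map $\theta$ is called $a$ there. Thus Theorem~\ref{main} has the same hypotheses, choices and constant as the original statement.
\end{remark}

The difficulty of the theorem lies in the existence of an identity such as \eqref{key}. Two approaches to it were known. In \cite[Section~4]{ITT0}, the degree of $R$ is lowered step by step through a tower of quotient curves, and the Heisenberg groups of consecutive curves are compared. This method goes back to \cite{GV}; see \cite{BHMSSV} and \cite[Appendix~A]{TT} for odd characteristic. In the later paper \cite{ITT1}, Ito, Takeuchi and Tsushima start from a factorization $R+R^*=F^*\circ F$, where $*$ denotes the adjoint. They obtain a formula with fewer choices, in which the eigenvalues are indexed by the roots of $F^*$. To apply it to a given pair $(R,A)$, one must first produce the factorization, which rests on the duality between the roots of a linearized polynomial and those of its adjoint \cite[Section~2]{ITT1}. One must then account for the coefficient $a_0$, which cancels in $R+R^*$.

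We instead write down $f$ and $D$ directly from a basis of $\oA$; see \eqref{fD}. The left-hand side of \eqref{key} then has degree at most $2p^e$ and a double zero at each of the $p^e$ points of $\oA$, and this forces the identity. No induction, intermediate curve or adjoint appears. The rest of the proof is the evaluation of one character sum.

The new ingredient is this proof of \eqref{key}. Our polynomial $D$ can be viewed as a version, for a whole basis at once, of the substitution made for a single vector in \cite[Proposition~9.1]{GV} and \cite[Lemma~4.6]{ITT0}. The use of the Lang map of $W_2$ and the completion of the square in $W_2$ are taken from \cite[Section~3]{ITT0}. Frobenius elements are computed by a telescoping sum in \cite[Appendix~A]{TT} for odd $p$, and we follow that pattern.

\subsubsection*{The organization of this paper}
Section~\ref{sec:review} collects standard facts. Section~\ref{sec:map} contains the interpolation argument, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{main}. In Section~\ref{sec:twists} we deduce the formula for twists, \cite[Theorem~1.2]{ITT0}. None of our proofs uses a result of \cite{ITT0} or \cite{ITT1}.

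\subsubsection*{Notation}
Characters take values in $\Ql^\times$ for a fixed odd prime $\ell$. A polynomial is \emph{$\F_p$-linearized} if it is a linear combination of the monomials $x^{p^i}$, and $\Ker$ denotes its space of roots in $\F$. Juxtaposition of polynomials always means their product.

\section{Review of Heisenberg groups and Witt vectors}\label{sec:review}

\subsection{The Heisenberg group}
Following \cite[Section~2]{TT}, put
\begin{align*}
E_R(x)&\coloneqq R(x)^{p^e}+\sum_{i=0}^e(a_ix)^{p^{e-i}},\\
f_R(x,y)&\coloneqq\sum_{i=0}^{e-1}\Bigl((xR(y))^{p^i}+\sum_{j=0}^{e-i-1}(a_ix^{p^i}y)^{p^j}\Bigr).
\end{align*}
The polynomial $f_R$ is $\F_p$-linearized in each variable, and \emph{its degree in $x$ is at most $p^{e-1}$}. The sums telescope to give
\begin{equation}\label{tele}
f_R(x,y)^p+f_R(x,y)=x^{p^e}E_R(y)+xR(y)+yR(x).
\end{equation}
As $E_R$ is separable of degree $p^{2e}$, the $\F_p$-space $V_R\coloneqq\Ker E_R$ has dimension $2e$. Let $H_R\coloneqq\{(a,b)\in C_R(\F)\mid a\in V_R\}$. By \eqref{tele} and bilinearity, the rule
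\[
(x,y)\cdot(a,b)\coloneqq(x+a,\ y+b+f_R(x,a))
\]
defines both a group law on $H_R$, with neutral element $(0,0)$, and a free right action of $H_R$ on $C_R(\F)$. The square of $(a,b)$ is $(0,f_R(a,a))$. Therefore
\begin{equation}\label{diag}
f_R(a,a)\in\F_p\quad(a\in V_R),\qquad\oU=\{a\in\oA\mid f_R(a,a)=0\}.
\end{equation}

\begin{lemma}[cf.\ {\cite[Section~2]{TT}}]\label{lag}
The set $\oA$ is an $\F_p$-space of dimension $e$ on which $f_R$ is symmetric, and $A$ is its full inverse image in $H_R$.
\end{lemma}

\begin{proof}
Put $\omega(x,y)\coloneqq f_R(x,y)+f_R(y,x)$. For $a\in V_R$, the identity \eqref{tele} gives $\omega(x,a)^p+\omega(x,a)=a^{p^e}E_R(x)$. So $\omega$ is an alternating $\F_p$-valued form on $V_R$. It is nondegenerate, because for $a\ne0$ the polynomial $\omega(x,a)$ has degree $p^{2e-1}<|V_R|$. Two elements $(a,b)$ and $(a',b')$ commute exactly when $\omega(a,a')=0$. Hence $A$ is the inverse image of a maximal totally isotropic subspace.
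\end{proof}

\subsection{Witt vectors of length $2$}
For a subfield $k\subset\F$, the ring $W_2(k)$ is the set $k^2$ with the operations
\[
(a,b)+(c,d)=(a+c,\,b+d+ac),\qquad(a,b)\cdot(c,d)=(ac,\,a^2d+bc^2).
\]
Squaring both coordinates is a ring automorphism of $W_2(\F)$, and traces are defined as sums of Galois conjugates. In particular, $\xi_{2^n}(0,y)=(-1)^{\Tr_{2^n/2}(y)}$. The automorphism $\sigma(x,y)\coloneqq(x^p,y^p)$ has fixed ring $W_2(\F_p)$, and the Lang map $\sigma-1$ is given by
\begin{equation}\label{lang}
\sigma(x,y)-(x,y)=\bigl(x^p+x,\ y^p+y+x(x^p+x)\bigr).
\end{equation}

The next evaluation is well known. We prove it by the classical argument for the Hasse--Davenport relation (see \cite[Chapter~11]{IR}).

\begin{lemma}\label{gauss}
For $n\ge1$, we have $-\sum_{x\in\F_{2^n}}\xi_{2^n}(x,0)=(-1-\sqrt{-1})^n$.
\end{lemma}

\begin{proof}
For a monic polynomial $h=X^d+h_1X^{d-1}+\cdots+h_d\in\F_2[X]$, put $\chi(h)\coloneqq\xi_2(h_1,h_2)$, where $h_j=0$ for $j>d$. By the addition law, $(h_1,h_2)$ is the sum of the vectors $(x,0)$ over the roots $x$ of $h$, counted with multiplicity. Thus $\chi$ is multiplicative, and $\xi_{2^n}(x,0)=\chi(h)^{n/\deg h}$ if $h$ is the minimal polynomial of $x\in\F_{2^n}$. For $d\ge2$, changing $h_2$ changes the sign of $\chi(h)$. Hence
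\[
\prod_{h\ \mathrm{irreducible}}\bigl(1-\chi(h)T^{\deg h}\bigr)^{-1}=\sum_h\chi(h)T^{\deg h}=1+(1+\sqrt{-1})T.
\]
Now apply $T\frac{d}{dT}\log$ and compare the coefficients of $T^n$.
\end{proof}

\section{An equivariant map from $C_R$ to $W_2$}\label{sec:map}

\subsection{Construction by interpolation}

\begin{proposition}\label{exist}
An admissible triple exists.
\end{proposition}

\begin{proof}
Choose $(u_1,v_1),\dots,(u_e,v_e)\in A$ such that $u_1,\dots,u_e$ is a basis of $\oA$. Let $\mathcal{P}$ be the $\F_q$-span of $x,x^p,\dots,x^{p^{e-1}}$. A nonzero element of $\mathcal{P}$ cannot vanish at all $p^e$ points of $\oA$, so evaluation at $u_1,\dots,u_e$ is an isomorphism $\mathcal{P}\to\F_q^e$. Let $\lambda_1,\dots,\lambda_e\in\mathcal{P}$ be the basis with $\lambda_i(u_j)=\delta_{ij}$. Define
\begin{equation}\label{fD}
\begin{gathered}
f\coloneqq\sum_if_R(u_i,u_i)^{1/2}\lambda_i,\qquad B(x,y)\coloneqq f_R(x,y)+f(x)f(y),\\
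D\coloneqq\sum_iv_i\lambda_i^2+\sum_{i<j}B(u_i,u_j)\lambda_i\lambda_j.
\end{gathered}
\end{equation}
These polynomials have coefficients in $\F_q$, since $A\subset\F_q^2$. By \eqref{diag} we have $f(\oA)\subset\F_p$, so $F\coloneqq f^p+f$ vanishes on $\oA$. The matrix $(B(u_i,u_j))$ is symmetric with zero diagonal. Since $B(x,u_k)$ lies in $\mathcal{P}$, it equals $\sum_{i\ne k}B(u_i,u_k)\lambda_i$.

We claim that
\[
N\coloneqq xR+D^p+D+fF
\]
is invariant under translation by $\oA$. It is enough to translate by $a=tu_k$ with $t\in\F_p$. Write $\partial h\coloneqq h(x+a)+h(x)$ and $z\coloneqq t^2v_k+f_R(x,a)$. The translation adds $t$ to $\lambda_k$ and fixes the other $\lambda_i$, so
\[
\partial D=t^2v_k+t\sum_{i\ne k}B(u_i,u_k)\lambda_i=t^2v_k+B(x,a)=z+f(a)f.
\]
Using $f(a)\in\F_p$, $F(a)=0$, $v_k^p+v_k=u_kR(u_k)$ and \eqref{tele}, we obtain
\begin{align*}
\partial(D^p+D)&=z^p+z+f(a)F,\\
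\partial(fF)&=f(a)F,\\
\partial(xR)&=aR(a)+xR(a)+aR(x)=z^p+z.
\end{align*}
The three lines add up to $0$, which proves the claim.

Each summand of $N$ is divisible by $x^2$ and has degree at most $2p^e$. By invariance, $N$ is divisible by $\Pi^2$, where $\Pi\coloneqq\prod_{a\in\oA}(x+a)$. Comparing degrees, we get $N=\gamma\Pi^2$ for some $\gamma\in\F_q$.

If $f$ were zero, then $xR+D=D^p+\gamma\Pi^2$ would involve only even powers of $x$. But $xR+D$ has odd degree $p^e+1$, as $\deg D\le2p^{e-1}\le p^e$. So $f\ne0$, and $F$ is a nonzero polynomial of degree at most $p^e$ vanishing on $\oA$. It is therefore a nonzero constant multiple of $\Pi$. This gives $\Ker F=\oA$ and $N=\alpha F^2$ with $\alpha\in\F_q$.

Finally, $f$ divides $F$, so its roots are simple and lie in $\oA$. The form $B$ is alternating on $\oA$, that is, $f(a)^2=f_R(a,a)$ for $a\in\oA$. Hence $\Ker f=\oU$ by \eqref{diag}.
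\end{proof}

\subsection{Equivariance}
From here on, $(f,D,\alpha)$ is an arbitrary admissible triple and $r\colon\oA\to\oU$ is an arbitrary $\F_p$-linear retraction. Define
\[
w\colon C_R(\F)\to W_2(\F),\qquad w(x,y)\coloneqq(f(x),\,y+D(x)).
\]
In view of \eqref{lang}, the identity \eqref{key} says that
\begin{equation}\label{wlang}
\sigma(w(P))-w(P)=(s,\alpha s^2)\qquad\text{for }P=(x,y)\in C_R(\F),\ s=F(x).
\end{equation}

\begin{lemma}\label{equiv}
For $P\in C_R(\F)$ and $g\in A$, we have $w(g)\in W_2(\F_p)$ and
\[
w(P\cdot g)=w(P)+w(g).
\]
The map $\varphi=(w,\,r\circ\pi)\colon A\to W_2(\F_p)\times\oU$ is an isomorphism of groups.
\end{lemma}

\begin{proof}
Fix $g$ and let $P=(x,y)$ vary. The points $P$ and $P\cdot g$ give the same $s$ in \eqref{wlang}, so $w(P\cdot g)-w(P)$ lies in the finite set $W_2(\F_p)$. Its coordinates are polynomials in $x$ alone, since $y$ cancels, and hence they are constant. At $P=(0,0)$ the value is $w(g)$. This proves the first assertion, and shows that $\varphi$ is a homomorphism.

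If $\varphi(a,b)=0$, then $a\in\Ker f=\oU$, so $a=r(a)=0$, and then $b=0$. As $F$ is separable with $p^e$ roots, we have $|\oU|=\deg f=p^{e-1}$. Thus both groups have order $p^{e+1}$, and $\varphi$ is bijective.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The morphism $C_R\to\A^1_{\F_q}$, $(x,y)\mapsto F(x)$, is finite \'etale, and its geometric fibers are the $A$-orbits. We use it to identify $C_R/A$ with $\A^1_{\F_q}$; the choice of coordinate does not affect $\tau_{R,\xi,q}$. For $s\in\F_q$, take a point $P=(x,y)\in C_R(\F)$ above $s$, and define the Frobenius element $g_s\in A$ by
\[
(x^q,y^q)=P\cdot g_s.
\]
It is independent of $P$, because $A$ is abelian and acts over $\F_q$. With the usual normalization \cite[D\'efinition~1.7]{De}, which is that of \cite{ITT0,TT}, the geometric Frobenius at $s$ acts on $\mathcal{Q}_\xi$ by $\xi(g_s)$. The Grothendieck--Lefschetz trace formula therefore reads
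\begin{equation}\label{trace}
\tau_{R,\xi,q}=\Tr\bigl(\mathrm{Fr}_q\mid H^1_{\rm c}(\A^1_\F,\mathcal{Q}_\xi)\bigr)=-\sum_{s\in\F_q}\xi(g_s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{exist} and Lemma~\ref{equiv} provide (a) and (b). For (c), note that every nonzero ideal of $W_2(\F_p)$ contains $\{0\}\times\F_p$, on which $\xi_p$ is nontrivial. So the $p^2$ characters $z\mapsto\xi_p(\mu z)$ with $\mu\in W_2(\F_p)$ are distinct, and exactly one of them is $\xi_{W_2}$. Since $\varphi(0,y)=((0,y),0)$, we have
\begin{equation}\label{center}
\psi(y)=\xi_{W_2}(0,y)=\xi_p(0,a_{W_2}^2y)\qquad(y\in\F_p),
\end{equation}
and so $a_{W_2}\ne0$. For (d), the map $\theta(s)=x^q+x=\pi(g_s)$ is well defined, and it is additive because $F$ is. Thus $\xi_{\oU}\circ r\circ\theta$ is a character of $\F_q$, and $\beta_\xi$ exists and is unique by the nondegeneracy of the trace form.

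We now compute $\xi(g_s)$. Write $q=p^k$. Since $w$ is defined over $\F_q$, Lemma~\ref{equiv} and \eqref{wlang} give
\[
w(g_s)=\sigma^k(w(P))-w(P)=\sum_{j=0}^{k-1}\sigma^j(s,\alpha s^2)=\Tr_{q/p}(s,\alpha s^2).
\]
Put $t\coloneqq a_{W_2}s$ and $c\coloneqq c_{R,\xi}$. Then
\begin{align*}
\xi(g_s)&=\xi_{W_2}\bigl(\Tr_{q/p}(s,\alpha s^2)\bigr)\cdot\psi\bigl(\Tr_{q/p}(\beta_\xi s)\bigr)&&\text{by (b) and (d)}\\
&=\xi_{W_2}\bigl(\Tr_{q/p}(s,\alpha s^2+\beta_\xi s)\bigr)&&\text{by \eqref{center}}\\
&=\xi_q\bigl((a_{W_2},b_{W_2})\cdot(s,\alpha s^2+\beta_\xi s)\bigr)&&\text{by (c)}\\
&=\xi_q\bigl(t,\ (\alpha+b_{W_2}/a_{W_2}^2)t^2+a_{W_2}\beta_\xi t\bigr)\\
&=\xi_q(t,ct)&&\text{as }\xi_q(0,y^2)=\xi_q(0,y)\\
&=\xi_q(c,0)^{-1}\cdot\xi_q(t+c,0)&&\text{as }(t,ct)+(c,0)=(t+c,0).
\end{align*}
When $s$ runs over $\F_q$, so does $t+c$. The theorem follows from \eqref{trace} and Lemma~\ref{gauss}.
\end{proof}

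\begin{remark}
The same computation reproves the statement on dimensions quoted from \cite{TT}, so the proof need not rely on it. We have $H^0_{\rm c}=0$ because $\A^1$ is affine, and $H^2_{\rm c}=0$ because $\xi\ne1$ and $C_R$ is geometrically connected, the degree of $xR$ being odd. This suffices for the second equality in \eqref{trace}.

Now replace $q$ by $q^m$, keeping $f,D,\alpha$ and $r$. If $F(x)=s\in\F_{q^m}$, then $x'\coloneqq\sum_{j=0}^{m-1}x^{q^j}$ satisfies $F(x')=\Tr_{q^m/q}(s)$ and $x'^q+x'=x^{q^m}+x$. So $\theta$ is replaced by $\theta\circ\Tr_{q^m/q}$, while $\beta_\xi$ and $c_{R,\xi}$ are unchanged. Hence, for every $m\ge1$, the trace of $\mathrm{Fr}_q^m$ on $H^1_{\rm c}$ is the $m$-th power of the nonzero number in Theorem~\ref{main}. As $\mathrm{Fr}_q$ is invertible, $H^1_{\rm c}$ has dimension one.
\end{remark}

\section{The Frobenius eigenvalues of twists}\label{sec:twists}

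Write $F=\sum_{i=0}^eb_ix^{p^i}$. For $t\in\F_q$, put
\[
F^*(t)\coloneqq\sum_{i=0}^e(b_it)^{p^{-i}},\qquad R_t\coloneqq R+F^*(t)^2x.
\]
The coefficient $a_0$ cancels from the definitions of $E_R$ and $f_R$, so these polynomials are the same for $R$ and $R_t$. Thus the inverse image $A_t$ of $\oA$ in $H_{R_t}$ is a maximal abelian subgroup, with the same space $\oU$. The polynomial
\[
d\coloneqq\sum_{0\le j<i\le e}\bigl((b_it)^{p^{-i}}x\bigr)^{2p^j}\in x\F_q[x]
\]
satisfies $d^p+d=t^2F^2+F^*(t)^2x^2$. It follows that $A_t=\{(a,b+d(a))\mid(a,b)\in A\}$ is contained in $\F_q^2$, and that $(f,\,D+d,\,\alpha+t^2)$ is an admissible triple for $(R_t,A_t)$. Together with $r$, this triple identifies $A_t$ with $W_2(\F_p)\times\oU$. Let $\xi_t$ be the character of $A_t$ corresponding to $\xi_{W_2}\boxtimes\xi_{\oU}$.

\begin{corollary}[{\cite[Theorem~1.2]{ITT0}}]
For every $t\in\F_q$,
\[
\tau_{R_t,\xi_t,q}=\xi_q(t,\,t^2+c_{R,\xi}t)\cdot\tau_{R,\xi,q}.
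\]
\end{corollary}

\begin{proof}
The data (c) and (d) are the same for $\xi$ and $\xi_t$, and $\alpha$ is replaced by $\alpha+t^2$. So $c=c_{R,\xi}$ is replaced by $c+t$. Apply Theorem~\ref{main} to both curves and use $(c,0)-(c+t,0)=(t,\,t^2+ct)$.
\end{proof}

\end{document}
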